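\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\df}{def}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\p}{\mathfrak p}
\newcommand{\HH}{\mathbf H}
\newcommand{\II}{\mathbf I}
\newcommand{\PP}{\mathbb P}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Spectral quasi-correlations at every energy]{Spectral quasi-correlations at every energy and $L^p$ norms of toral eigenfunctions at small scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an optimal bound, valid for every circle and every length, for the number of spectral quasi-correlations, that is, of small sums of lattice points on a circle. We deduce that, for each finite $p$, eigenfunctions of the square torus have uniformly bounded $L^p$ averages on all segments, curves and squares whose size exceeds the Planck scale by a small power of the eigenvalue. This contains both Bourgain's $L^p$ conjecture and the Cilleruelo--Granville conjecture, which were recently derived from Vojta's inequality. Our results rest on the same inequality, a proof of which was announced in December 2026.
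\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Random Wave Model and the size of Laplace eigenfunctions}
Berry's Random Wave Model \cite{Be} compares an eigenfunction, on regions somewhat larger than the wavelength, with a stationary Gaussian field. It therefore predicts that all moments of the eigenfunction stay bounded, both on such regions and along curves.

Consider $\mathbb T^2=\mathbb R^2/\Z^2$. Let $S$ be the set of positive integers which are sums of two squares. For $n\in S$, put $\E_n=\{\xi\in\Z^2:|\xi|^2=n\}$ and $N=|\E_n|$. The eigenfunctions with eigenvalue $4\pi^2n$ are
\begin{equation}\label{f}
f(x)=\sum_{\xi\in\E_n}a_\xi e(\langle\xi,x\rangle),\qquad e(t)=e^{2\pi it},
\end{equation}
and the wavelength, or \emph{Planck scale}, is $n^{-1/2}$. Bourgain conjectured that
\begin{equation}\label{bourgain}
\|f\|_{L^p(\mathbb T^2)}\ll_p\|f\|_{L^2(\mathbb T^2)}\qquad(p<\infty).
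\end{equation}
This is a statement about \emph{spectral correlations}, the solutions of $\xi_1+\dots+\xi_l=0$ in $\E_n$.

\subsection{Toral eigenfunctions at small scales}
On a ball of radius $s$, sums of size below $1/s$ cannot be told apart from zero. One must then also control the \emph{spectral quasi-correlations}
\[
\mathcal Q(l,n,K)=\{(\xi_1,\dots,\xi_l)\in\E_n^l:0<|\xi_1+\dots+\xi_l|\le K\}.
\]
In their study of the nodal length in shrinking balls, Benatar, Marinucci and Wigman \cite{BMW} proved that $\mathcal Q(l,n,n^{1/2-\epsilon})$ is empty for almost all $n\in S$. Sartori \cite{Sa} replaced $n^\epsilon$ by a power of $\log n$. Both arguments average over $n$, and the conclusion is false for infinitely many $n$.

We determine what remains true for \emph{every} $n$. We also treat sums of which only one component is small, since these govern restrictions to segments.

\subsection{Statements of main results}
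All results below depend on Vojta's inequality, stated as Theorem \ref{vojta}. Its proof was announced in the preprint \cite{O}, which we use as a black box and have not checked. A reader who does not wish to rely on \cite{O} should regard our results as conditional on Theorem \ref{vojta}. No other unpublished result is used.

\begin{thm}\label{main1}
Let $l\ge2$ and $0<\epsilon<1$. For every $n\in S$ the following hold.
\begin{enumerate}
\item For every unit vector $v\in\mathbb R^2$ and all complex numbers $a_\xi$,
\[
\sum_{\substack{\xi_1,\dots,\xi_l\in\E_n\\|\langle\xi_1+\dots+\xi_l,v\rangle|\le n^{1/2-\epsilon}}}|a_{\xi_1}\cdots a_{\xi_l}|\ll_{l,\epsilon}\Big(\sum_\xi|a_\xi|^2\Big)^{l/2}.
\]
In particular, $|\mathcal Q(l,n,n^{1/2-\epsilon})|\ll_{l,\epsilon}N^{l/2}$.
\item All but $O_{l,\epsilon}(N^{l/2-\beta})$ of the tuples with $|\xi_1+\dots+\xi_l|\le n^{1/2-\epsilon}$ split into pairs satisfying $|\xi_j+\xi_k|\le2n^{1/2-\epsilon/2}$. Here $\beta>0$ depends only on $l$.
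\end{enumerate}
\end{thm}

Regard $f$ as a function on $\mathbb R^2$. For a curve or a square $E$, let $\|f\|_{p,E}$ be the $L^p$ norm with respect to length or area, normalised so that $E$ has mass one.

\begin{thm}\label{main2}
Let $2\le p<\infty$ and $0<\epsilon<1$. Let $n\in S$ and let $f$ be any eigenfunction \eqref{f}.
\begin{enumerate}
\item If $E$ is a segment of length at least $n^{-1/2+\epsilon}$, or a square of side at least $n^{-1/2+\epsilon}$, then
\[
\|f\|_{p,E}\ll_{p,\epsilon}\|f\|_{2,E}\ll_\epsilon\|f\|_{L^2(\mathbb T^2)}.
\]
\item If $\gamma$ is a $C^2$ curve with length at least $n^{-1/2+\epsilon}$ and curvature at most $n^{1/2-\epsilon}$ in absolute value, then $\|f\|_{p,\gamma}\ll_{p,\epsilon}\|f\|_{L^2(\mathbb T^2)}$.
\end{enumerate}
\end{thm}

In particular, restriction to any fixed $C^2$ curve, geodesic or not, is bounded from $L^2$ to $L^p$ uniformly in the eigenvalue, for every finite $p$. We record two further consequences.

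\begin{thm}\label{main3}
Let $0<\epsilon<1$ and let $f\ne0$ in \eqref{f} be real valued.
\begin{enumerate}
\item If $n$ is large in terms of $\epsilon$, then $\{f>0\}$ and $\{f<0\}$ each fill a proportion $\gg_\epsilon1$ of every square of side at least $n^{-1/2+\epsilon}$.
\item Let $n$ run through any sequence with $N\to\infty$ and $|\mathcal Q(2,n,n^{1/2-\epsilon/5})|=o(N)$, and let $|a_\xi|^2=1/N$ for all $\xi$. On any discs of radius at least $n^{-1/2+\epsilon}$, all moments of $f$ converge to those of a standard Gaussian.
\end{enumerate}
\end{thm}

\subsection{Sharpness and strategy}
Take a prime $q=a^2+b^2$ with $|b|\le q^{0.119}$, see \cite{HL}, and let $n=5^kq$ with $5^k\le q^{1/10}$. Each $\xi\in\E_n$ has a partner $\xi'$ with $0<|\xi+\xi'|\ll n^{1/4}$. Hence $|\mathcal Q(l,n,n^{1/2-\epsilon})|\gg N^{l/2}$ for even $l$ and $\epsilon<1/4$.

If all $a_\xi=N^{-1/2}$ and $E$ is a segment of length $R/\sqrt n$ through the origin, with $R\ge1$, then $\|f\|_{p,E}\gg N^{1/2}R^{-1/p}$. So Theorem \ref{main2} fails for $p=\infty$. Since $N$ is not bounded by any power of $\log n$, it also fails if $n^\epsilon$ is replaced by such a power.

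The proof has two parts. First we establish a Subspace Theorem in which the number of subspaces does not depend on the set of places. It implies that every quasi-correlation satisfies one of boundedly many exact linear equations. Then we bound the number of solutions of one real linear equation in lattice points. An extremal argument gives this bound up to a small power, and a description of the near-extremal cases removes the loss.

\subsection{Related work}
The bound \eqref{bourgain} is due to Cooke and Zygmund for $p=4$ and to Xie and Zhang for $p<6$; see \cite{XZ}. Correlations for generic $n$ were counted by Bombieri and Bourgain \cite{BB}. After \cite{O} appeared, \eqref{bourgain} was deduced from Vojta's inequality in \cite{T}. Radomskii \cite{R} used a special case of that inequality to prove the Cilleruelo--Granville conjecture that arcs of length $n^{1/2-\epsilon}$ contain $O_\epsilon(1)$ points of $\E_n$. These results correspond, respectively, to the terms with $\xi_1+\dots+\xi_l=0$ and to the case $l=2$ in Theorem \ref{main1}(1).

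For curves of non-zero curvature, Bourgain and Rudnick proved a uniform $L^2$ bound \cite{BR1} and reduced the $L^4$ bound to counting lattice points on short arcs \cite{BR2}. Huang and Zhang \cite{HZ} made such a reduction for the $L^2$ bound on geodesics. These cases thus follow from \cite{R}. We know of no earlier uniform bound for $p>4$ on curved arcs or for $p>2$ on all geodesics.

Applying Vojta's inequality to many points with a common radical is the mechanism of \cite{R}. Our passage from hypersurfaces to subspaces follows Schmidt \cite{Sc}. Heights and entropy also appear in \cite{T}. The querying procedure in section \ref{near} is in the spirit of the container method of Kleitman and Winston \cite{KW}.

\subsection{Notation}
The symbols $\ll$, $\asymp$, $O$ and $o$ have their usual meaning. We identify $\Z^2$ with $\Z[i]$ and write $\|y\|=\max_a|y_a|$. A prime $\p$ is a prime ideal of $\Z[i]$, $|\p|$ is the modulus of a generator, and $|z|_\p=|\p|^{-v_\p(z)}$. With $|z|_\infty=|z|$ the product formula holds. For a finite set $\Sigma$ of primes, $\rad\Sigma=\prod_{\p\in\Sigma}|\p|$ and $w(\Sigma)=\log\rad\Sigma$. Subspaces of $\mathbb C^m$ are always defined over $\mathbb Q(i)$. Random variables take finitely many values; $\HH$ is Shannon entropy and $\II$ is mutual information.

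\section{Number theoretic background}
\subsection{Vojta's inequality}
We use Weil functions $\lambda_{D,v}$ and heights $h_D=\sum_v\lambda_{D,v}$. Over $\mathbb Q(i)$ the truncated counting function is $N^{(1)}(D,x)=\sum_\p\min(\lambda_{D,\p}(x),\log|\p|)$. The following is the case of rational points of \cite[Conjecture 2.3]{V}. That conjecture is shown in \cite{V} to be equivalent to Vojta's height inequality for points of bounded degree; see \cite[Theorem A]{O}.

\begin{thm}[Vojta's inequality]\label{vojta}
Let $X$ be a smooth projective variety over a number field, $E$ a simple normal crossings divisor, $A$ a big divisor and $\eta>0$. All rational points $x$ outside some proper Zariski closed subset satisfy
\[
h_{K_X+E}(x)\le N^{(1)}(E,x)+\eta h_A(x)+O(1).
\]
\end{thm}

For a finite set $\mathcal L\subset GL_m(\Z)$, a finite set of primes $\Sigma$ and $x\in\Z[i]^m$, put
\[
\Pi(x)=\Pi_{\mathcal L,\Sigma}(x)=\prod_{v\in\Sigma\cup\{\infty\}}\min_{L\in\mathcal L}\prod_{a=1}^m|(Lx)_a|_v.
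\]

\begin{lem}\label{zariski}
Given $\mathcal L$ and $\delta>0$, there are $D,c_0>0$ with the following property. For every $\Sigma$, the set $\Omega$ of non-zero $x\in\Z[i]^m$ with $\Pi(x)\le c_0(\|x\|\rad\Sigma)^{-\delta}$ lies on a hypersurface of degree at most $D$.
\end{lem}
\begin{proof}
We first find $c>0$ and a polynomial $F\ne0$, both independent of $\Sigma$, such that
\begin{equation}\label{weak}
\Pi(x)\ge c\|x\|^{-\delta}(\rad\Sigma)^{-1}\qquad\text{whenever }F(x)\ne0.
\end{equation}
Let $\pi:X\to\mathbb P^m$ be a log resolution of the union of the hyperplane at infinity $H$ and the hyperplanes $(Lx)_a=0$. Let $E$ be the reduced preimage of this union. Put $\omega=dx_1\wedge\dots\wedge dx_m$ and $B=\operatorname{div}_X\omega+E\sim K_X+E$. Then $B\ge E-(m+1)\pi^*H$. For $\phi_L=\prod_a(Lx)_a$, the form $\omega/\phi_L=\pm\bigwedge_ad\log(Lx)_a$ has at most simple poles, all along $E$. So also $B\ge\operatorname{div}\phi_L$.

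Use the second inequality at $v\in\Sigma\cup\{\infty\}$. Use the first at the other primes, where $\lambda_{H,\p}(x)=0$. This gives
\[
h_B(x)\ge-\log\Pi(x)+\sum_{\p\notin\Sigma}\lambda_{E,\p}(x)-O(1),
\]
uniformly in $\Sigma$. As $N^{(1)}(E,x)\le w(\Sigma)+\sum_{\p\notin\Sigma}\lambda_{E,\p}(x)$, Theorem \ref{vojta} with $A=\pi^*H$ yields \eqref{weak}.

Now take $r\ge1/\delta$ and apply \eqref{weak} in dimension $mr$, to the block diagonal matrices with blocks in $\mathcal L$. For $x^1,\dots,x^r\in\Omega$ we have
$\prod_j\Pi(x^j)\le c_0^r(\max_j\|x^j\|)^{-\delta}(\rad\Sigma)^{-1}$.
If $c_0^r<c$, then $F$ vanishes on $\Omega^r$. Substitute points of $\Omega$ for one block of variables after another, keeping the polynomial non-zero. At some block this is impossible. A non-zero coefficient, viewed as a polynomial in that block, then vanishes on $\Omega$.
\end{proof}

\subsection{A uniform Subspace Theorem}
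We need a form of Davenport's lemma.

\begin{lem}\label{dav}
Let $g_1,\dots,g_{R-1}\in\mathbb C^R$ be independent, with $\|g_j\|\le\mu_j$ and $\mu_1\le\dots\le\mu_{R-1}$. There are a rearrangement $(\nu_J)$ of $\mu_1,\dots,\mu_{R-1},\mu_{R-1}$ and a basis of the $\Z[i]$-span of the $g_j$ whose $J$-th coordinates are $O_R(\nu_J)$.
\end{lem}
\begin{proof}
We define vectors $g_j'$, and let $\sigma(j)$ be the position of a largest entry of $g_j'$. To obtain $g_j'$, start from $g_j$ and, for $k=1,\dots,j-1$ in turn, subtract the multiple of $g_k'$ which cancels the entry $\sigma(k)$. Each step at most doubles the norm. Thus $\|g_j'\|\ll\mu_j$, and $g_j'$ vanishes at $\sigma(1),\dots,\sigma(j-1)$.

Adding to $g_j$ a $\Z[i]$-combination of $g_1,\dots,g_{j-1}$, we obtain a vector $g_j'+\sum_{k<j}c_kg_k'$ with $|c_k|\le1$. Its entry $\sigma(k)$ involves only $g_1',\dots,g_k'$, so it is $O(\mu_k)$. The one remaining entry is $O(\mu_{R-1})$.
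\end{proof}

\begin{prop}\label{subspace}
Let $m\ge2$, let $\mathcal L\subset GL_m(\Z)$ be finite and let $\epsilon>0$. For every $\Sigma$, the non-zero $y\in\Z[i]^m$ with $\Pi(y)\le(\|y\|\rad\Sigma)^{-\epsilon}$ lie in $O_{\mathcal L,\epsilon}(1)$ proper subspaces.
\end{prop}
\begin{proof}
We may assume that $Q=\|y\|\rad\Sigma$ is large and that no $(Ly)_a$ vanishes. Let $L_v$ attain the minimum in $\Pi(y)$ at $v$. The lattice
\[
\Lambda=\{x\in\Z[i]^m:|(L_\p x)_a|_\p\le|(L_\p y)_a|_\p\text{ for all }\p\in\Sigma\text{ and all }a\}
\]
has index $\Delta^2$, where $\Delta=\prod_{\p\in\Sigma}\prod_a|(L_\p y)_a|_\p^{-1}\le Q^{O(1)}$. Put $\rho_a=|(L_\infty y)_a|$, so that $1\le\rho_a\ll Q$, and consider the norm $\max_a|(L_\infty x)_a|/\rho_a$.

The real successive minima of $\Lambda$ come in equal pairs. Let $\lambda_1\le\dots\le\lambda_m$ be their values, attained at $\mathbb C$-independent vectors $g_1,\dots,g_m$. By Minkowski's second theorem,
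\[
\prod_a\lambda_a\asymp\Delta\Big/\prod_a\rho_a=\Pi(y)^{-1}\ge Q^\epsilon.
\]
Also $Q^{-1}\ll\lambda_1\le1$, so $\lambda_m\le Q^{O(1)}$. Hence there is $1\le k<m$ with $\lambda_{k+1}>1$ and $\lambda_k/\lambda_{k+1}\ll Q^{-\epsilon/m^2}$. Since $y$ has norm $1$, it lies in $V=\operatorname{span}(g_1,\dots,g_k)$. It suffices to bound, for each $k$, the number of possible $V$.

Put $t=m-k$ and $R=\binom mt$. For a $t$-element set $I$, let $g_I$ be the corresponding wedge product, and let $\lambda_I$ and $\rho_I$ be the corresponding products. The $g_I$ with $I\ne I_0=\{k+1,\dots,m\}$ span the hyperplane
\[
\mathcal H=\{x\in\textstyle\bigwedge^t\mathbb C^m:x\wedge g_1\wedge\dots\wedge g_k=0\},
\]
which determines $V$. We have $|(\wedge^tL_\infty g_I)_J|\ll\rho_J\lambda_I$, and the largest $\lambda_I$ with $I\ne I_0$ is $\lambda_{I_0}\lambda_k/\lambda_{k+1}$. Apply Lemma \ref{dav} in the coordinates $(\wedge^tL_\infty x)_J/\rho_J$. We get a basis $(b_j)$ of $\mathcal H$ in $\bigwedge^t\Lambda$ with $|(\wedge^tL_\infty b_j)_J|\ll\rho_J\nu_J$, where
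\[
\prod_J\rho_J\nu_J=\Big(\prod_a\rho_a\lambda_a\Big)^{Rt/m}\frac{\lambda_k}{\lambda_{k+1}}\ll\Delta^{Rt/m}Q^{-\epsilon/m^2}.
\]
Every $x\in\bigwedge^t\Lambda$ satisfies $\prod_{\p\in\Sigma}\prod_J|(\wedge^tL_\p x)_J|_\p\le\Delta^{-Rt/m}$. Therefore the points $x=\sum_js_jb_j$, with integers $1\le s_j\le D+1$, satisfy
\[
\Pi_{\wedge^t\mathcal L,\Sigma}(x)\ll_DQ^{-\epsilon/m^2},\qquad\|x\|\rad\Sigma\ll_DQ^A,
\]
where $A$ depends only on $\mathcal L$. Take $D$ from Lemma \ref{zariski} for $\wedge^t\mathcal L$ and $\delta=\epsilon/(2Am^2)$. For large $Q$, all these points lie on the hypersurface of that lemma, which does not depend on $y$. As its degree is at most $D$, it contains $\mathcal H$. It contains at most $D$ hyperplanes.
\end{proof}

\subsection{Consequences for lattice points}
\begin{lem}\label{exact}
Let $0<\epsilon<1$, $n\in S$ and $c\in\mathbb C^m$. The $u\in\E_n^m$ with $|\sum_ac_au_a|\le n^{1/2-\epsilon}$ lie in $O_{m,\epsilon}(1)$ subspaces, on each of which the form $\sum_ac_au_a$ has Euclidean operator norm at most $n^{-\epsilon/2}$.
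\end{lem}
\begin{proof}
A line through such a $u$ has the required property, so we may take $n$ large. Let $W$ be a subspace of dimension $d\ge2$ on which the norm exceeds $n^{-\epsilon/2}$. By induction, it suffices to cover the $u$ lying in $W$ by $O(1)$ proper subspaces.

Use as coordinates on $W$ those given by a largest Pl\"ucker coordinate, say $u_1,\dots,u_d$. The others are combinations of these with bounded coefficients. The form then has a coefficient of size $\gg n^{-\epsilon/2}$. Dividing by the largest coefficient and relabelling, we get $|\sum_{a\le d}c_a'u_a|\ll n^{1/2-\epsilon/2}$, with $c_1'=1$ and $|c_a'|\le1$.

Choose non-zero $g_a\in\Z[i]$ with $|g_a-nc_a'|\le2$ and $g_1=n$. Put $y_a=g_au_a$, and let $\Sigma$ be the set of primes dividing $\prod_ag_a$. Use the forms $\sum_ay_a,y_2,\dots,y_d$ at infinity and the coordinates elsewhere. All prime factors of the $y_a$ are in $\Sigma$, so the product formula gives $\Pi(y)\le|\sum_ay_a|/|y_1|\ll n^{-\epsilon/2}$. Since $\|y\|\rad\Sigma\le n^{O(m)}$, Proposition \ref{subspace} applies.
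\end{proof}

\begin{lem}\label{chm}
There is an absolute constant $t\ge5$ such that, for every $n\in S$ and all distinct integers $c_1,\dots,c_5$, fewer than $t$ integers $x$ satisfy $c_j-x\in\re\E_n$ for all $j$.
\end{lem}
\begin{proof}
Theorem \ref{vojta} with $E=0$ shows that rational points on varieties of general type are not Zariski dense. By Caporaso, Harris and Mazur \cite[Theorem 1.1]{CHM}, this implies that curves of genus two over $\mathbb Q$ have a uniformly bounded number of rational points.

Join two of the $c_j$ if they differ by $2\sqrt n$. This graph is a union of paths, so we may assume that no two of $c_1,c_2,c_3$ are joined. Then $y^2=\prod_{j\le3}(n-(c_j-x)^2)$ has genus two, and each $x$ gives a rational point on it.
\end{proof}

\section{Correlations in one direction}
In this section $n_1,\dots,n_l\in S$ are arbitrary, and no implied constant depends on them. A \emph{solution} is a tuple $P=(\xi_1,\dots,\xi_l)\in\prod_j\E_{n_j}$ with
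\[
x_1+\dots+x_l=0,\qquad x_j=\re\xi_j.
\]

\begin{prop}\label{onedim}
For all $\phi_j:\E_{n_j}\to[0,\infty)$, we have $\sum_P\prod_j\phi_j(\xi_j)\ll_l\prod_j\|\phi_j\|_2$.
\end{prop}

\subsection{Circuits}\label{circuits}
Attach to $P$ the vector $u=(\xi_1,\bar\xi_1,\dots,\xi_l,\bar\xi_l)$, whose coordinates sum to zero. Two positions $a\ne b$ are \emph{twins} if they come from the same $\xi_j$. Let $W$ be a subspace of $\{\sum_au_a=0\}$ containing such a vector. We say that $P$ lies in $W$ if $u$ does. A \emph{circuit} is a minimal set of coordinates which is linearly dependent on $W$.

Call $W$ \emph{elementary} if all circuits have size two. The coordinates then fall into classes of proportional ones, and representatives of the classes are independent. So each class sums to zero. Hence $\{1,\dots,l\}$ splits into \emph{components} $G$ such that, for solutions in $W$,
\begin{equation}\label{elem}
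\sum_{j\in G}x_j=0,\quad\text{and each $\xi_j$ with $j\in G$ determines }\xi_G=(\xi_k)_{k\in G}.
\end{equation}
If $|G|=1$, then $\xi_G$ takes at most two values.

If $W$ is not elementary, fix a circuit $C$ of size $m\ge3$, with relation $\sum_{a\in C}c_au_a=0$. For $P$ in $W$, let $y=y(P)\in\Z[i]^C$ be a primitive vector proportional to $(c_au_a)$, and put $h(P)=1+\log\|y\|$.

\begin{lem}\label{cover}
For every $K\ge1$ and every $\Sigma$, the solutions in $W$ with
\[
w(\Sigma)\le Kh(P)\quad\text{and}\quad\sum_{\p\notin\Sigma}\sum_{a\in C}v_\p(y_a)\log|\p|\le h(P)/2
\]
lie in $O_{l,K}(1)$ proper subspaces of $W$.
\end{lem}
\begin{proof}
The map $u\mapsto(c_au_a)$ sends $W$ onto the hyperplane $\sum_ay_a=0$. Any $m-1$ of the $y_a$ are coordinates on this hyperplane; let $\mathcal L$ consist of these $m$ systems. Omitting a largest coordinate at each place gives $\Pi(y)\le e^{h(P)/2}/\|y\|=e^{1-h(P)/2}$. So Proposition \ref{subspace} applies if $h(P)\ge4$. Only $O(1)$ vectors $y$ have $h(P)<4$.
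\end{proof}

Let $P^0$ minimise $h$ among the solutions in $W$, with associated $u^0$, $y^0$ and $h_0=h(P^0)$. Put
\[
z_a=u_a/u^0_a\quad(a\in C),\qquad e_\p=v_\p\Big(\prod_ay_a^0\bar y_a^0\Big),\qquad\Sigma_0=\{\p:e_\p>0\}.
\]
Then $w(\Sigma_0)\le\sum_\p e_\p\log|\p|\le2mh_0$. We have $|z_a|=1$, so $v_{\bar\p}(z_a)=-v_\p(z_a)$, and twins have reciprocal $z_a$. Since $y$ is proportional to $(y^0_az_a)$,
\begin{equation}\label{val}
v_\p(y_a)=v_\p(z_a)-\min_bv_\p(z_b)\qquad(\p\notin\Sigma_0).
\end{equation}
The ultrametric inequality at $\bar\p$, applied to $\sum_ay_a^0z_a=0$, shows that for all $\p$ and $a$
\begin{equation}\label{twice}
v_\p(z_b)\ge v_\p(z_a)-e_\p\quad\text{for some }b\ne a.
\end{equation}
If $v_\p(z_a)>e_\p$, this $b$ is not the twin of $a$.

\subsection{A bound with a small loss}
\begin{lem}\label{loss}
For $1<q<2$ and $\phi_j\ge0$, we have $\sum_P\prod_j\phi_j(\xi_j)\ll_{l,q}\prod_j\|\phi_j\|_q$.
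\end{lem}
\begin{proof}
Let $D(W)$ be the best constant when the sum is restricted to solutions in $W$. We show that $D(W)\ll1$ by induction on $\dim W$. For elementary $W$ this follows from \eqref{elem} and Cauchy--Schwarz.

Otherwise, take extremal $\phi_j$ with $\|\phi_j\|_q=1$, and give each $P$ in $W$ the probability $\prod_j\phi_j(\xi_j)/D(W)$. By the case of equality in H\"older's inequality, $\xi_j$ has law $\phi_j^q$. Testing the definition of $D(W)$ on the functions $\phi_j1_{B_j}$ gives
\begin{equation}\label{hyper}
\PP(\xi_j\in B_j\text{ for all }j)\le\prod_j\PP(\xi_j\in B_j)^{1/q}.
\end{equation}

Let $\Sigma_1$ be the set of $\p\notin\Sigma_0$ which divide $\prod_ay_a$ with positive probability. We claim that each does so with probability at least $c=c(l,q)>0$. By \eqref{val}, there is an integer $k$ such that, with positive probability, some but not all of the events $E_a=\{v_\p(z_a)\ge k\}$ occur. When this happens, $\p$ divides $\prod_ay_a$.

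Replacing $(\p,k)$ by $(\bar\p,1-k)$ replaces each $E_a$ by its complement. If $C$ contains twins, we may thus assume that $k\ge1$, and then $\bigcap_aE_a$ is empty. If not, we may assume that $\PP(\bigcap_aE_a)\le1/2$.

Put $\sigma=\PP(\bigcup_aE_a)>0$. By \eqref{twice}, whenever $E_a$ occurs, so does an $E_b$ depending on a different $\xi_j$. So \eqref{hyper} gives $\sigma\le m^2\sigma^{2/q}$, that is, $\sigma\gg1$. Since $m\ge3$, it also gives $\PP(\bigcap_aE_a)\le\min(1/2,\sigma^{3/2})\le4\sigma/5$. The claim follows.

The primes of $\Sigma_1$ dividing $\prod_ay_a$ have total weight at most $\min(w(\Sigma_1),mh(P))$, and expected weight at least $cw(\Sigma_1)$. Hence, with probability at least $c/2$, we have $w(\Sigma_0\cup\Sigma_1)\ll h(P)$. By Lemma \ref{cover}, this event is covered by $O(1)$ proper subspaces $W'$. Each has probability at most $D(W')/D(W)$, so $D(W)\ll\max D(W')$.
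\end{proof}

\subsection{Near-extremal distributions}\label{near}
Consider sequences of random solutions $P$ in which each $\xi_j$ takes at most $M$ values, where $M\to\infty$. We pass to subsequences freely. The \emph{deficiency} of $P$ is
\[
\df(P)=\sum_j\HH(\xi_j)-2\HH(P).
\]
Apply Lemma \ref{loss} with $\phi_j^q$ equal to the law of $\xi_j$. Jensen's inequality gives $\HH(P)\le q^{-1}\sum_j\HH(\xi_j)+O_q(1)$. Letting $q\to2$, we find that, uniformly in $P$,
\begin{equation}\label{def}
\df(P)\ge-o(\log M).
\end{equation}

A \emph{record} of a solution is a partition of $\{1,\dots,l\}$ into blocks of size one or two, together with the sum of the $x_j$ over each block. Let $\mu(P)$ be the infimum of $\HH(Z)$ over random variables $Z$ which are always a record of $P$. Thus $\mu(P)\le l\log M$. We write $\df(P|T)$ and $\mu(P|T)$ for the averages over the conditional laws of $P$ given $T$.

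\begin{prop}\label{structure}
If $\df(P)=o(\log M)$, then $\mu(P)=o(\log M)$.
\end{prop}

Call $P$ a \emph{counterexample} if $\df(P)=o(\log M)$ and $\mu(P)\gg\log M$. We first show that counterexamples survive conditioning on information shared by two of the $\xi_j$.

\begin{lem}\label{either}
Let $n\in S$ and let $c,x$ be random variables. There is a random variable $V$ with $\HH(V)\ll1+\II(c;x)$ which equals $(0,c)$ or $(1,x)$ whenever $c$ and $x$ are integers with $c-x\in\re\E_n$.
\end{lem}
\begin{proof}
The condition defines a bipartite graph, which contains no $K_{t,t}$ by Lemma \ref{chm}. On an edge, let $V$ name the endpoint with the larger marginal probability, and call that probability $e^{-\tau}$. Off the edges, put $V=*$ and $\tau=0$. Then $\HH(V)\le\mathbb E\tau+\log3$.

For $s>0$, let $\alpha$ be the measure of $\{\tau\ge s\}$ under the product of the marginals. Sample $t$ vertices independently on each side. By H\"older's inequality, all $t^2$ pairs have $\tau\ge s$ with probability at least $\alpha^{t^2}$. This forces a vertex of mass at most $e^{-s}$ to be repeated, so $\alpha^{t^2}\le t^2e^{-s}$. Thus $\exp(\tau/2t^2)$ has bounded mean under the product law. The variational inequality for relative entropy gives $\mathbb E\tau/2t^2\le\II(c;x)+O(1)$.
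\end{proof}

\begin{lem}\label{condition}
Let $P$ be a counterexample. Suppose that, for some $j\ne k$,
\[
\II(T;P|\xi_j)+\II(T;P|\xi_k)=o(\log M).
\]
Then any set of values of $T$ with probability $1-o(1)$ contains a value given which $P$ is again a counterexample.
\end{lem}
\begin{proof}
The chain rule gives
\[
\df(P|T)+\sum_{r\ne j,k}\II(T;\xi_r)=\df(P)+\II(T;P|\xi_j)+\II(T;P|\xi_k).
\]
By \eqref{def}, each $\II(T;\xi_r)$ with $r\ne j,k$ is $o(\log M)$, and the conditional deficiency is $o(\log M)$ with probability $1-o(1)$. Since always $\mu\le l\log M$, it remains to show that $\mu(P|T)\gg\log M$. For this we prove
\[
\mu(P)\ll\iota:=1+\mu(P|T)+\sum_{r\ne j,k}\II(T;\xi_r).
\]

Choose a record $Z$ with $\HH(Z|T)\le\mu(P|T)+1$. Then $\II(Z;\xi_r)\le\iota$ for $r\ne j,k$. We reveal the partition in $Z$ and, for each $r\ne j,k$, the following data.
\begin{enumerate}
\item The variable equal to $x_r$ if $\{r\}$ is a block, and to $*$ otherwise. It is a function of $Z$ and takes at most two values given $\xi_r$. So its entropy is $O(\iota)$.
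\item For each $r'\ne r$, the variable of Lemma \ref{either} with $n=n_{r'}$ and $x=x_r$. Here $c=x_r+x_{r'}$ if $\{r,r'\}$ is a block, and $c=*$ otherwise. Since $c$ is a function of $Z$, the entropy is again $O(\iota)$.
\end{enumerate}
Keep the blocks of size two whose sum has been revealed. For every other $r\ne j,k$, the value $x_r$ has been revealed, and we make $\{r\}$ a block. The indices left over lie in $\{j,k\}$ and form at most one more block. Its sum is determined by $x_1+\dots+x_l=0$. This record has entropy $O(\iota)$.
\end{proof}

In particular, we may condition a counterexample on any $T$ with $\II(T;P)=o(\log M)$, and on any event of probability $1-o(1)$.

\begin{proof}[Proof of Proposition \ref{structure}]
Take a counterexample lying in subspaces $W$ of the least possible dimension. If $W$ is elementary, \eqref{elem} gives $\df(P)\ge\sum_G(|G|-2)\HH(\xi_G)$. Use the components of size two as blocks, and all other indices as singletons. This gives $\mu(P)\le\df(P)+O(1)$, a contradiction.

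So there is a circuit $C$ as in section \ref{circuits}. We will condition $P$ until Lemma \ref{cover} applies, keeping $P^0$ fixed throughout. Put $\hgt(z)=\sum_\p|v_\p(z)|\log|\p|$. Since $z_a/z_b=y_ay_b^0/(y_by_a^0)$,
\begin{equation}\label{ratio}
\hgt(z_a/z_b)\le4h(P)\qquad(a,b\in C).
\end{equation}

\textbf{Step 1: we may assume that $\hgt(z_a)\le8h(P)$ for all $a\in C$.}
If $C$ contains twins, this follows from \eqref{ratio}. Otherwise fix $a\ne b$ in $C$, coming from $\xi_j$ and $\xi_k$. The equation $c_au_a+c_bu_b=0$ defines a proper subspace of $W$. Conditioning on whether it holds, and using the minimality of $W$, we may assume that it never does.

The other $\xi_r$ determine $c_au_a+c_bu_b\ne0$. Two distinct circles meet at most twice, so they determine $(\xi_j,\xi_k)$ up to two choices. Let $P'$ be a copy of $P$, conditionally independent given $(\xi_j,\xi_k)$. Then $(\xi_r,-\xi_r')_{r\ne j,k}$ is a solution of length $2l-4$, with entropy at least $2\HH(P)-\HH(\xi_j,\xi_k)-\log2$. Applying \eqref{def} to it gives
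\[
\II(\xi_j;\xi_k)\le\df(P)+o(\log M)=o(\log M).
\]

Now let $P^1,\dots,P^R$ be copies of $P$, conditionally independent given $\xi_j$, and put $T=(z_b(P^s))_{s\le R}$. If $R\to\infty$ slowly enough, then $\II(T;P)\le R\,\II(\xi_j;\xi_k)=o(\log M)$. By exchangeability, with probability at least $1-1/(R+1)$ some $s$ has $h(P^s)\le h(P)$. Condition on $T$ and on the least such $s$.

Then $\zeta=z_b(P^s)$ is a constant of modulus one. As $z_a(P^s)=z_a(P)$, \eqref{ratio} gives $\hgt(z_c/\zeta)\le8h(P)$ for all $c\in C$. Replace each $z_c$ by $z_c/\zeta$. The vector $y$ remains proportional to $(y_c^0z_c)$, so \eqref{val} and \eqref{twice} still hold.

\textbf{Step 2: we may assume that $h\le h(P)<2h$ for a non-random $h$.}
Clearing denominators in $(y_a^0z_a)$ gives $h(P)\le h_0+\sum_a\hgt(z_a)$. Let $a$ maximise $\hgt(z_a)$, and let $b$ maximise it among the positions other than $a$ and its twin. Summing \eqref{twice} over primes gives $\hgt(z_a)\le m\hgt(z_b)+2mh_0$. By Step 1,
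\[
h(P)\asymp h_0+\hgt(z_a)\asymp h_0+\hgt(z_b).
\]
Condition on $(a,b)$. Each of two different $\xi_j$ now determines $\lfloor\log_2h(P)\rfloor$ up to $O(1)$ choices. By Lemma \ref{condition}, we may condition on this integer.

\textbf{Step 3: confining the primes.}
Let $\theta\to0$ so slowly that Lemma \ref{cover} with $K=\theta^{-2}$ gives $M^{o(1)}$ subspaces. Put $\eta=1/\log(1/\theta)$ and
\[
B_a=\{(\p,s):\p\notin\Sigma_0,\ s\in\Z,\ 1\le s\le|v_\p(z_a)|\}.
\]
Give $(\p,s)$ the weight $\log|\p|$, so that $w(B_a)\le16h$. By \eqref{twice}, each element of $\bigcup_aB_a$ lies in $B_a\cap B_b$ for some $a\ne b$ which are not twins.

Fix such a pair $a,b$, coming from $\xi_j$ and $\xi_k$. Suppose that, for the current law, some $\kappa=(\p,s)$ satisfies
\[
0<\sigma:=\PP(\kappa\in B_a\cap B_b)\le\theta,\qquad\sigma\ge\eta\,\PP(\kappa\in B_a\cup B_b).
\]
Ask whether $\kappa\in B_a\cap B_b$, condition on the answer, and repeat while possible. The procedure ends, since each answer shrinks the support.

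Each answer has entropy at least $\sigma\log(1/\theta)$. It can be positive only on the event $\kappa\in B_a$, which depends on $\xi_j$ and has probability at most $\sigma/\eta$. So its entropy given $\xi_j$ is at most $\sigma\log(e/\eta)$, and likewise given $\xi_k$. The sequence $T$ of answers is a function of $P$, and the chain rule gives
\[
\HH(T|\xi_j)+\HH(T|\xi_k)\le2\eta\log(e/\eta)\HH(T)=o(\log M).
\]

By Lemma \ref{condition}, we may condition on $T$. The set $D_{ab}=\{\kappa:\PP(\kappa\in B_a\cap B_b)>\theta\}$ then has weight at most $16h/\theta$. Because the procedure has ended, $\mathbb E\,w((B_a\cap B_b)\setminus D_{ab})\le32\eta h$. Conditioning on an event of probability $1-o(1)$, we may assume that always
\[
w((B_a\cap B_b)\setminus D_{ab})\le\sqrt\eta\,h.
\]
This persists under further conditioning, so we can arrange it for all the pairs in turn.

Let $\Sigma$ consist of $\Sigma_0$ and the primes occurring in the sets $D_{ab}$. Then $w(\Sigma)\ll h/\theta$, and \eqref{val} gives
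\[
\sum_{\p\notin\Sigma}\sum_av_\p(y_a)\log|\p|\le2m\sum_{\p\notin\Sigma}\max_a|v_\p(z_a)|\log|\p|\le2m^3\sqrt\eta\,h.
\]
By Lemma \ref{cover}, $P$ lies in one of $M^{o(1)}$ proper subspaces of $W$. Conditioning on which one contradicts the minimality of $\dim W$.
\end{proof}

\subsection{Concluding the proof of Proposition \ref{onedim}}
Let $A_j\subset\E_{n_j}$ be non-empty and put $M=\max_j|A_j|$. Let $r_{jk}(c)$ count the pairs $(\xi_j,\xi_k)\in A_j\times A_k$ with $x_j+x_k=c$. Call such a pair \emph{popular} if $r_{jk}(x_j+x_k)\ge M^{9/10}$.

\begin{lem}\label{popular}
\begin{enumerate}
\item There are $O(\min(|A_j|,|A_k|))$ popular pairs in $A_j\times A_k$.
\item For some $0<\beta=\beta(l)\le1/2$, the set $\mathcal P$ of solutions in $\prod_jA_j$ with no popular pair has $|\mathcal P|\ll_lM^{-\beta}\prod_j|A_j|^{1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that there are $e$ popular pairs, with $d$ distinct sums. Then $d\le eM^{-9/10}$. These pairs define a bipartite graph between the sums and $\re A_j$, with at least $e/4$ edges. By Lemma \ref{chm} and the K\H{o}v\'ari--S\'os--Tur\'an bound, $e\ll|A_j|+d|A_j|^{4/5}\le|A_j|+eM^{-1/10}$. So $e\ll|A_j|$ for large $M$, and this is trivial for bounded $M$. The same holds for $A_k$.

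(2) Otherwise there is a sequence with $M\to\infty$ and $|\mathcal P|\ge M^{-o(1)}\prod_j|A_j|^{1/2}$. A uniformly random $P\in\mathcal P$ has $\df(P)=o(\log M)$. By Proposition \ref{structure}, it has a record $Z$ of entropy $o(\log M)$.

Given $Z$, a singleton block has at most two values, and a block $\{j,k\}$ has at most $\min(2|A_j|,2|A_k|,M^{9/10})$. So each block $G$ has at most $2\prod_{j\in G}|A_j|^{1/2}$ values. For the block containing a largest set, this improves by a factor $M^{-1/20}$. Therefore
\[
\log|\mathcal P|=\HH(P)\le\tfrac12\sum_j\log|A_j|-(\tfrac1{20}-o(1))\log M,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onedim}]
For $J\subset\{1,\dots,l\}$, let $R(J)$ be the maximum over $c\in\Z$ of the number of solutions of $\sum_{j\in J}x_j=c$ with $\xi_j\in A_j$. Put $R(\emptyset)=1$. Apply Lemma \ref{popular} to the sets $A_j$ with $j\in J$, together with $\{-c\}\subset\E_{c^2}$ if $c\ne0$. This extra set is in no popular pair once $M\ge3$. For some $\delta=\delta(l)\in(0,1/2)$, we obtain
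\begin{equation}\label{rec}
R(J)\ll\prod_{j\in J}|A_j|^{1/2-\delta}+\sum_{\{j,k\}\subset J}\min(|A_j|,|A_k|)\,R(J\setminus\{j,k\}).
\end{equation}

Order $\E_{n_j}$ by decreasing $\phi_j$, and let $A_{j,s}$ consist of the points with rank in $[2^s,2^{s+1})$. Put $b_{j,s}=2^{s/2}\max_{A_{j,s}}\phi_j$, so that $\sum_sb_{j,s}^2\le2\|\phi_j\|_2^2$. Let $F(J)$ be the sum over all $(s_j)_{j\in J}$ of $R(J)\prod_{j\in J}2^{-s_j/2}b_{j,s_j}$, where $R(J)$ refers to the sets $A_{j,s_j}$. By \eqref{rec},
\[
F(J)\ll\prod_{j\in J}\sum_s2^{-\delta s}b_{j,s}+\sum_{\{j,k\}\subset J}\Big(\sum_{s,s'}2^{-|s-s'|/2}b_{j,s}b_{k,s'}\Big)F(J\setminus\{j,k\}).
\]
Cauchy--Schwarz and induction give $F(J)\ll\prod_{j\in J}\|\phi_j\|_2$. The sum in the proposition is at most $F(\{1,\dots,l\})$.
\end{proof}

\section{Proof of Theorem \ref{main1}}
Both parts are trivial for bounded $n$, so let $n$ be large.

(1) We have $\langle\sum_j\xi_j,v\rangle=\frac12\sum_j(\bar v\xi_j+v\bar\xi_j)$. Apply Lemma \ref{exact} to $u=(\xi_1,\bar\xi_1,\dots,\xi_l,\bar\xi_l)$, and fix one of the $O(1)$ subspaces. Let $V\subset(\mathbb R^2)^l$ be the real span of the tuples which lie in it.

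The orthogonal projection of $(v,\dots,v)$ to $V$ has length at most $\sqrt2\,n^{-\epsilon/2}<1$. So $V^\perp$ contains a vector $(\gamma_1,\dots,\gamma_l)$ with all $\gamma_j\ne0$. Since $V^\perp$ is rational, we may take $\gamma_j\in\Z[i]$. All our tuples then satisfy
\[
\sum_j\re(\bar\gamma_j\xi_j)=0,\qquad\bar\gamma_j\xi_j\in\E_{n|\gamma_j|^2}.
\]
Proposition \ref{onedim}, with $\phi_j(\bar\gamma_j\xi)=|a_\xi|$ and $\phi_j=0$ elsewhere, gives the bound.

(2) Apply Lemma \ref{exact} to $u=(\xi_1,\dots,\xi_l)$ and $c=(1,\dots,1)$, and fix one of the subspaces. Projecting $c$ to its annihilator gives $\gamma_j\in\mathbb Q(i)$, with $|\gamma_j-1|\le n^{-\epsilon/2}$, such that all our tuples satisfy $\sum_j\gamma_j\xi_j=0$. Say that a pair \emph{vanishes} if $\gamma_j\xi_j+\gamma_k\xi_k=0$. Such a pair has $|\xi_j+\xi_k|\le2n^{1/2-\epsilon/2}$.

Choose $g\in\Z[i]$ which clears the denominators of the $\gamma_j$ and makes $z\mapsto\re(gz)$ injective on each finite set $\gamma_j\E_n+\gamma_k\E_n$. A non-zero element of this set has at most two representations. So, for $A_j=g\gamma_j\E_n$, only vanishing pairs can be popular. By Lemma \ref{popular}(2), $O(N^{l/2-\beta})$ tuples have no vanishing pair.

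A vanishing pair can be chosen in $O(N)$ ways, and removing it leaves an equation of the same kind of length $l-2$. Induction on the length completes the proof. \qed

\section{Proof of Theorem \ref{main2}}
\subsection{Segments and squares}
We use the Tur\'an--Nazarov inequality \cite{N}. If $g$ is a sum of $b$ exponentials with real frequencies, $J$ is an interval and $F\subset J$ is measurable, then $\sup_J|g|\le(C|J|/|F|)^{b-1}\sup_F|g|$. In particular, with $\alpha=\sup_{[0,1]}|g|$,
\begin{equation}\label{turan}
\alpha^2\ll_b\int_{1/4}^{3/4}|g|^2,\qquad|g(t)|\ll_b(1+|t|)^b\alpha\quad(t\in\mathbb R).
\end{equation}
This settles the case of segments for bounded $n$. So let $n$ be large and, as we may, let $p=2k$ be even. For $s\ge n^{-1/2+\epsilon}$ and a unit vector $v$, write
\[
g(t)=f(x_0+tsv)=\sum_\xi a_\xi'e(\omega_\xi t),\qquad\omega_\xi=s\langle\xi,v\rangle,\quad|a'_\xi|=|a_\xi|.
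\]
Put $Y=n^{\epsilon/4}$, so that $Y^2/s\le n^{1/2-\epsilon/2}$.

Let $A$ be the set of $\xi$ with $\omega_\xi$ in a given interval of length $Y^2$. Theorem \ref{main1}(1), with $l=2$ and weights $1_{A\cup-A}$, gives $|A|^2\ll|A|$. So $|A|\le b$ for some $b=b(\epsilon)$. Divide the frequencies into clusters by cutting at every gap larger than $Y$. Since $bY\le Y^2$, each cluster $G$ has at most $b$ elements and diameter at most $bY$.

Write $g=\sum_Gg_G$, put $\alpha_G=\sup_{[0,1]}|g_G|$, and pick $\xi_G\in G$. Clearly $\sum_G\alpha_G^2\le b\sum_\xi|a_\xi|^2$. It therefore suffices to prove
\begin{equation}\label{goal}
\int_0^1|g|^{2k}\ll\Big(\sum_G\alpha_G^2\Big)^k\quad(k\ge1),\qquad\int_0^1|g|^2\gg\sum_G\alpha_G^2.
\end{equation}

For the first bound, take a Schwartz function $\psi\ge1_{[0,1]}$ with $\hat\psi$ supported in $[-1,1]$, and expand $\int|g|^{2k}\psi$ into clusters. By \eqref{turan}, the term belonging to $G_1,\dots,G_{2k}$ is $O(\prod_j\alpha_{G_j})$. It vanishes unless
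\[
s\,|\langle\xi_{G_1}+\dots+\xi_{G_k}-\xi_{G_{k+1}}-\dots-\xi_{G_{2k}},v\rangle|\le1+2kbY\le Y^2.
\]
Now apply Theorem \ref{main1}(1), with $\epsilon/2$ and with the weight $\alpha_G$ placed at $\pm\xi_G$.

For the second bound, take a smooth $\chi$ with $1_{[1/4,3/4]}\le\chi\le1_{[0,1]}$. A smooth frequency cut-off gives $\chi=\chi_1+\chi_2$, with $\hat\chi_1$ supported in $[-Y,Y]$ and $\int|\chi_2|(1+|t|)^{2b}\ll Y^{-1}$. For $G\ne G'$ we have $\int g_G\bar g_{G'}\chi_1=0$. Hence, by \eqref{turan},
\[
\int|g|^2\chi\ge c\sum_G\alpha_G^2-O(Y^{-1})\Big(\sum_G\alpha_G\Big)^2\ge\big(c-O(N/Y)\big)\sum_G\alpha_G^2.
\]
The divisor bound $N=n^{o(1)}$ completes the proof of \eqref{goal}.

For a square with coordinates $(t_1,t_2)$, use the case of segments twice, with Minkowski's inequality in between:
\[
\|f\|_{L^p_{t_2}L^p_{t_1}}\ll\|f\|_{L^p_{t_2}L^2_{t_1}}\le\|f\|_{L^2_{t_1}L^p_{t_2}}\ll\|f\|_{L^2_{t_1}L^2_{t_2}}\ll\|f\|_{L^2(\mathbb T^2)}.
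\]

\subsection{Curves}
The function $y\mapsto f(x+y/\sqrt n)$ has spectrum in the unit disc, so it equals its convolution with a fixed Schwartz function. By H\"older's inequality,
\begin{equation}\label{sup}
\sup_{|y|\le2}|f(x+y/\sqrt n)|^p\ll_p\int_{\mathbb R^2}|f(x+y/\sqrt n)|^p(1+|y|)^{-3}\,dy.
\end{equation}
Cut $\gamma$ into arcs of length between $s_0=n^{-1/2+\epsilon/2}$ and $2s_0$. Parametrised by arc length, each arc stays within $2s_0^2n^{1/2-\epsilon}=2n^{-1/2}$ of its initial tangent segment. Average \eqref{sup} over $x$ in this segment, and apply part (1) to each translate of it. Summing over the arcs proves part (2). \qed

\section{Proof of Theorem \ref{main3}}
(1) Let $E$ be the square and normalise $f$ so that $\|f\|_{2,E}=1$. Theorem \ref{main2} with $p=4$ and H\"older's inequality give $\|f\|_{1,E}\ge c(\epsilon)>0$.

Take a smooth cut-off $0\le\chi\le1$ supported in $E$ and equal to $1$ outside a proportion $\eta$ of $E$. The average of $f(1-\chi)$ over $E$ is at most $\sqrt\eta$ in modulus. The average of $f\chi$ is $O_\eta(n^{-2\epsilon})$, as we see by integrating by parts in $\Delta f=-4\pi^2nf$. For small $\eta$ and large $n$, the average of $f$ is thus at most $c(\epsilon)/2$ in modulus. So the positive and negative parts of $f$ both have average at least $c(\epsilon)/4$. Cauchy--Schwarz gives the claim.

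(2) Expand the average of $f^l$ over the disc as a sum over $(\xi_1,\dots,\xi_l)$. Each term has modulus at most $N^{-l/2}$. By the decay of the Fourier transform of a disc, the tuples with $|\sum_j\xi_j|>n^{1/2-\epsilon/2}$ contribute $O(N^{l/2}n^{-\epsilon/2})=o(1)$.

By Theorem \ref{main1}(2), all but $o(N^{l/2})$ of the remaining tuples split into pairs with $|\xi_j+\xi_k|\le n^{1/2-\epsilon/5}$. By hypothesis, only $o(N^{l/2})$ of these have a pair with non-zero sum. For odd $l$ nothing is left. For even $l$ we are left with $((l-1)!!+o(1))N^{l/2}$ tuples made of pairs $(\xi,-\xi)$, and each contributes exactly $N^{-l/2}$. These are the Gaussian moments. \qed

\end{document}
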